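\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, thm-restate, algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Nadj}{N_{\mathrm{adj}}}
\newcommand{\Nfar}{N_{\mathrm{far}}}
\newcommand{\NS}{\mathsf{NoisySorting}(n)}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A Short Proof of the Optimal Bounds for Noisy Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Noisy Sorting problem, $n$ elements must be sorted by comparisons whose answers are flipped independently with a fixed probability $p\in(0,\frac12)$. Gu and Xu (STOC 2023) proved that the optimal number of comparisons for error probability $o(1)$ is
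$$(1\pm o(1))\left(\frac1{I(p)}+\frac1{(1-2p)\log_2\frac{1-p}p}\right)n\log_2 n,$$
where $I(p)$ is the capacity of the binary symmetric channel. We give a short, self-contained proof of both directions. The algorithm sorts unreliably, checks the result in one pass, and repairs it by the naive method. It is deterministic, has a worst-case query bound, and relies on no earlier theorem about noisy search. The lower bound consists of two applications of one change-of-measure inequality.
\end{abstract}

\section{Introduction}

With exact comparisons, the cost of sorting $n$ elements is $(1\pm o(1))n\log n$.\footnote{Logarithms are to base $2$.} In the noisy model, every answer is wrong independently with a fixed, known probability $p\in(0,\frac12)$, and a pair may be compared many times. We write $\NS$ for the problem of sorting $n$ elements in this model.

Feige, Raghavan, Peleg and Upfal \cite{FRPU94} showed that $O(n\log n)$ comparisons still suffice. Wang, Ghaddar and Wang \cite{WGW22} gave upper and lower bounds on the leading constant, and Gu and Xu \cite{GX23} determined it. Put
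$$I(p)=1+p\log p+(1-p)\log(1-p),\qquad D(p)=(1-2p)\log\frac{1-p}p.$$
The main result of \cite{GX23} is the following pair of theorems.

\begin{restatable}[Noisy Sorting Upper Bound]{thm}{SortUpper}\label{thm:upper}
Some deterministic algorithm solves $\NS$ with error probability $o(1)$ on every input, and never makes more than
$$(1+o(1))\left(\frac1{I(p)}+\frac1{D(p)}\right)n\log n$$
noisy comparisons.
\end{restatable}

\begin{restatable}[Noisy Sorting Lower Bound]{thm}{SortLower}\label{thm:lower}
Let the input be a uniformly random permutation. If an algorithm, possibly randomized, solves $\NS$ with error probability $o(1)$, then its expected number of noisy comparisons is at least
$$(1-o(1))\left(\frac1{I(p)}+\frac1{D(p)}\right)n\log n.$$
\end{restatable}

To our knowledge, the proof in \cite{GX23} is the only one in the literature. Its upper bound imports the noisy binary search theorem of Dereniowski, {\L}ukasiewicz and Uzna\'nski \cite{DLU21}. It then adds an inversion-sensitive sorting routine, a restart construction to control the variances of three subroutines, and pairwise independent hashing to ration random bits. Its lower bound goes through an auxiliary Group Sorting problem with three-valued answers, an entropy computation for that problem, and an analysis of posteriors along a stopped random walk.

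We prove both theorems without any of these. The only outside tools are the inequalities of Markov, Chebyshev and Hoeffding, and the log-sum inequality. We do not treat the separate results of \cite{GX23} on Noisy Binary Search.

\paragraph{Other Related Works.}
Searching by querying the median of a posterior distribution goes back to Horstein \cite{Hor63} and to Burnashev and Zigangirov \cite{BZ74}. Several later algorithms first reduce the search to a few candidates \cite{KK07,BH08,EKS16,GP23}. Our search routine is a variant of the one of Emamjomeh-Zadeh, Kempe and Singhal \cite{EKS16}, who set aside a candidate whenever it holds half of the weight. Change of measure is a standard tool for bandit lower bounds \cite{KCG16}. Zhu, Wang, Ghaddar, Jiao and Wang \cite{ZWG23} applied it to noisy computing and obtained bounds for sorting that are tight up to constant factors.

\subsection{Technical Overview}

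Our algorithm keeps the outline of Gu and Xu's: choose random pivots, distribute the other elements into buckets, sort the buckets, and repair the mistakes. Three changes shorten the analysis.

First, we sort the buckets unreliably. One pass of $n-1$ reliable comparisons, costing about $n\log n/D(p)$ queries, then detects the faulty buckets, and we discard them whole. Pivots and discarded elements are so rare that we can spend $O(\log^2n)$ queries on each, so plain binary insertion with repeated queries handles them.

Second, this leaves only a low-confidence search, used to distribute the elements. We query the weighted median and \emph{always} set it aside as a candidate. The total weight then halves in every round, whatever the answer. After about $\log n/I(p)$ rounds, the right bucket is very likely to be a candidate. This routine is deterministic and has fixed length, so there is nothing to derandomize or truncate.

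Third, we view all the repeated comparisons as consecutive pieces of one random walk. A single use of Chebyshev's inequality then bounds their total length.

For the lower bound we follow Gu and Xu in counting near and far comparisons separately, but for us ``near'' simply means adjacent in the true order. Swapping a random adjacent pair shows that about $n\log n/D(p)$ queries go to adjacent pairs. Replacing the answers on all other pairs by fair coins shows that about $n\log n/I(p)$ queries go to those pairs. The reason is that guessing which queried pairs are adjacent, and their directions, costs only $O(n\log\log n)$ bits in a run of $O(n\log n)$ queries.

\section{Preliminaries}

\subsection{Basic Notions}

Throughout, $n$ is large, implied constants depend only on $p$, and
$$\ell=\log n,\qquad \lambda=\log\frac{1-p}p,\qquad\text{so that } D(p)=(1-2p)\lambda.$$

\begin{defn}[Noisy Sorting Problem]
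The input of $\NS$ is a list $a_1,\dots,a_n$ of comparable elements. A query $(x,y)$ returns the indicator of $x<y$, flipped with probability $p$ independently of everything else. The output should list the elements in nondecreasing order.
\end{defn}

As in \cite{GX23}, we may assume that the elements are distinct: for $i<j$, the query $(a_j,a_i)$ is a noisy comparison for the strict order that breaks ties by index. We call an answer \emph{right} if it was not flipped, and \emph{wrong} otherwise.

\subsection{Known and Folklore Algorithms}

A \emph{test with threshold $k$} queries a pair until one of the two answers leads the other by $k$, and reports the leader. This is Wald's sequential test \cite{Wal45}, which is also used in \cite{GX23}.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(a)] A test with threshold $k$ errs with probability at most $2^{-\lambda k}$.
\item[(b)] Fix an algorithm, an input, and $B\ge1$. The probability that the thresholds of the algorithm's tests sum to at most $B$, and yet these tests make more than $(B+B^{2/3})/(1-2p)$ queries, is $O(B^{-1/3})$.
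\end{enumerate}
\end{lemma}
\begin{proof}
(a) An erring run has $k$ more wrong answers than right ones. Flipping all its answers gives a correct run that is $2^{\lambda k}$ times as likely, and this map is injective.

(b) Let $Z_j=1$ if the $j$-th query made inside tests gets a right answer, and $Z_j=-1$ otherwise. Extended past the end of the execution, these form an i.i.d.\ sequence with mean $1-2p$. During a test with threshold $k$, the partial sum of the $Z_j$ never exceeds its value at the start of that test by more than $k$. So the event in question implies $Z_1+\dots+Z_M\le B$ for $M=\lceil(B+B^{2/3})/(1-2p)\rceil$. This sum has mean at least $B+B^{2/3}$ and variance $O(B)$, so Chebyshev's inequality gives the claim.
\end{proof}

\subsection{Change of Measure}

Let $P$ be a probability distribution on a countable set, and let $Q$ be a measure on that set with total mass at most $1$. Write $\KL(P\|Q)=\bE_P\log(P/Q)$.

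\begin{lemma}\label{lem:change}
If $A$ is an event with $Q(A)\le\beta$, where $\beta>0$, then $\KL(P\|Q)\ge P(A)\log(1/\beta)-1$.
\end{lemma}
\begin{proof}
The log-sum inequality, applied on $A$ and on $A^c$, gives
$$\KL(P\|Q)\ge P(A)\log\frac{P(A)}{\beta}+P(A^c)\log P(A^c).$$
The claim follows because binary entropy is at most $1$.
\end{proof}

\section{Noisy Sorting Algorithm}

In this section we prove the upper bound.

\SortUpper*

We begin with the search routine. Pivots $s_1<\dots<s_m$, with $m<n$, cut the order into \emph{gaps} $0,\dots,m$, where gap $i$ consists of the elements lying above exactly $i$ pivots and equal to none. Given a non-pivot $x$, Algorithm~\ref{algo:shortlist} returns at most
$$T=\left\lceil(\ell+\ell^{2/3})/I(p)\right\rceil$$
candidate gaps, using at most $T$ queries. If $m=0$, we just return $\{0\}$.

\begin{algorithm}[ht]
\caption{$\textsc{Shortlist}(x)$}\label{algo:shortlist}
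\begin{algorithmic}[1]
\State Give each gap $0,\dots,m$ weight $1$.
\For{$T$ rounds}
\State Take the first gap $i$ such that each side of $i$ carries at most half of the total weight.
\State Add $i$ to the shortlist and set its weight to $0$.
\State Compare $x$ with $s_{\max\{i,1\}}$ once.
\State Multiply the weights on the side of $i$ indicated by the answer by $1-p$, and the rest by $p$.
\EndFor
\State \Return the shortlist.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:shortlist}
If the pivots are correctly sorted, then the shortlist misses the gap of $x$ with probability at most $\exp(-\Omega(\ell^{1/3}))$.
\end{lemma}
\begin{proof}
If the total weight before a round is $W$, then afterwards it is at most $(1-p)\frac W2+p\frac W2=\frac W2$. So the final total weight is at most $n2^{-T}$.

Let $\xi_j=\log(2(1-p))$ if the $j$-th answer is right, and $\xi_j=\log(2p)$ otherwise. These variables are i.i.d.\ and bounded, with mean $I(p)$. Suppose that the gap $g$ of $x$ is never chosen. Then in each round a right answer indicates the side containing $g$, so the final weight of $g$ is $2^{-T}2^{\xi_1+\dots+\xi_T}$. Hence
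$$\xi_1+\dots+\xi_T\le\ell\le T\,I(p)-\ell^{2/3}.$$
By Hoeffding's inequality, this has probability at most $\exp(-\Omega(\ell^{4/3}/T))=\exp(-\Omega(\ell^{1/3}))$.
\end{proof}

The sorting procedure is Algorithm~\ref{algo:sort}. It uses two kinds of tests:
\begin{itemize}
\item a \emph{weak} test has threshold $\lceil7\log\ell/\lambda\rceil$, so it errs with probability at most $\ell^{-7}$;
\item a \emph{strong} test has threshold $k=\lceil\log(n\ell^3)/\lambda\rceil$, so it errs with probability at most $1/(n\ell^3)$.
\end{itemize}
Binary search and binary insertion are the ordinary noiseless procedures, with each comparison replaced by a test. On a list of length $b$, they use at most $\lceil\log(b+1)\rceil$ tests, whatever the outcomes.

\begin{algorithm}[ht]
\caption{$\textsc{Sort}(a_1,\dots,a_n)$}\label{algo:sort}
\begin{algorithmic}[1]
\State\label{st:sample} Let $r$ be the least integer with $q:=(p(1-p))^r\le\ell^{-2}$. For each element $x$, query $(a_1,a_2)$ afresh $2r$ times, and make $x$ a pivot if the answers are $0101\cdots01$.
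\State\label{st:pivots} Sort the pivots by binary insertion with strong tests, obtaining $s_1,\dots,s_m$. Create empty lists $B_0,\dots,B_m$, called buckets.
\State\label{st:distribute} For each non-pivot $x$, let $i_1<\dots<i_c$ be the members of $\textsc{Shortlist}(x)$. By binary search with weak tests among $s_{i_2},\dots,s_{i_c}$, find the last $j$ with $s_{i_j}<x$, taking $j=1$ if there is none. Put $x$ into $B_{i_j}$ by binary insertion with weak tests.
\State\label{st:check} Form the list $L=(B_0,s_1,B_1,\dots,s_m,B_m)$ and run a strong test on each of its $n-1$ consecutive pairs. Discard from $L$ every bucket with a member in a pair reported out of order.
\State\label{st:repair} Put the discarded elements back into $L$ by binary insertion with strong tests, and output $L$.
\end{algorithmic}
\end{algorithm}

The algorithm is deterministic. Step~\ref{st:sample} draws its randomness from the noise, in the manner of von Neumann \cite{vN51}; Gu and Xu also use the noise for this purpose. Whatever the order of $a_1$ and $a_2$, each element becomes a pivot independently with probability $q=\Theta(\ell^{-2})$, and $r=O(\log\ell)$.

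\begin{lemma}\label{lem:correct}
With probability $1-O(\ell^{-2})$, all strong tests are correct. In that case Algorithm~\ref{algo:sort} outputs the sorted list.
\end{lemma}
\begin{proof}
There are always $O(n\ell)$ strong tests, so the first claim is a union bound. If all of them are correct, then the pivots are sorted, and every bucket that survives Step~\ref{st:check} is increasing and lies between its neighboring pivots. So $L$ is sorted after Step~\ref{st:check}, and Step~\ref{st:repair} keeps it sorted.
\end{proof}

Call an element \emph{costly} if it is a pivot, or if its bucket is discarded or ends with more than $\ell^4$ members. Let $Y$ be the number of costly elements.

\begin{lemma}\label{lem:costly}
$\bE[Y]=O(n/\ell^2)$.
\end{lemma}
\begin{proof}
Let $G$ be the event that all strong tests are correct and that every gap has at most $\ell^4$ elements. The probability that some $\lceil\ell^4\rceil$ consecutive elements of the true order contain no pivot is at most $n(1-q)^{\ell^4}\le ne^{-\Omega(\ell^2)}$. With Lemma~\ref{lem:correct}, this gives $\bP[G^c]=O(\ell^{-2})$.

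If Step~\ref{st:pivots} sorts the pivots correctly, call a non-pivot $x$ \emph{unlucky} if its shortlist misses its gap, or if one of the $O(\ell)$ weak tests made while placing $x$ errs. Let $U$ be the number of unlucky elements, with $U=0$ if Step~\ref{st:pivots} fails. By Lemma~\ref{lem:shortlist} and a union bound, $\bE[U]=O(n\ell^{-6})$.

Suppose that $G$ holds. Every non-pivot that is not unlucky goes to the bucket of its own gap, so each bucket receives at most $\ell^4$ such elements. A bucket that receives no unlucky element therefore has at most $\ell^4$ members, all from its own gap and correctly sorted, and so it survives Step~\ref{st:check}. There are at most $U$ other buckets, and together they hold at most $\ell^4U+U$ elements. Thus $Y\le m+(\ell^4+1)U$ on $G$, and
$$\bE[Y]\le qn+(\ell^4+1)\bE[U]+n\,\bP[G^c]=O(n/\ell^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
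Step~\ref{st:check} uses $n-1$ strong tests. In the other steps, placing a costly element takes $O(\ell)$ tests. Placing any other element takes $O(\log\ell)$ weak tests, since its shortlist has at most $T$ members and its bucket at most $\ell^4$. So the thresholds of all tests sum to at most
\begin{equation}\label{eq:price}
nk+O(n\log^2\ell)+O(Y\ell k).
\end{equation}
By Lemma~\ref{lem:costly} and Markov's inequality, $Y\le n\ell^{-3/2}$ with probability $1-o(1)$. In that case \eqref{eq:price} is at most a fixed number $B=n\ell/\lambda+O(n\sqrt\ell)$. By Lemma~\ref{lem:test}(b), with probability $1-o(1)$ the tests make at most $n\ell/D(p)+O(n\sqrt\ell)$ queries.

Step~\ref{st:sample} and the shortlists always make at most $2rn+nT=n\ell/I(p)+O(n\ell^{2/3})$ further queries. Hence, for a suitable constant $c_p$, with probability $1-o(1)$ the total is at most
$$\left(\frac1{I(p)}+\frac1{D(p)}\right)n\ell+c_p\,n\ell^{2/3}.$$
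Stop the algorithm, with an arbitrary output, if it is about to exceed this budget. By Lemma~\ref{lem:correct}, the resulting deterministic algorithm errs with probability $o(1)$.
\end{proof}

\section{Noisy Sorting Lower Bound}

In this section we prove the matching lower bound.

\SortLower*

A query $(x,x)$ is just a coin toss, and a query $(y,x)$ can be simulated by negating the answer to $(x,y)$. So we assume that each query is a pair $e=(a_i,a_j)$ with $i<j$.

Until the final proof, fix a \emph{deterministic} algorithm. The true order $\sigma$ is uniformly random, and $\bE$ averages over $\sigma$ and the noise. Let $\epsilon$ be the error probability and $N$ the number of queries, and assume $\bE[N]<\infty$. Write $N=\Nadj+\Nfar$, where $\Nadj$ counts the queries to the $n-1$ pairs that are adjacent in $\sigma$.

A \emph{transcript} $t$ is the sequence of answers in a halting run. It determines the queries and the output. Given a vector $\theta=(\theta_e)$ with entries in $\{p,\frac12,1-p\}$, let $P_\theta(t)$ be the probability of $t$ when each query to $e$ independently returns $1$ with probability $\theta_e$. Then $\sum_tP_\theta(t)\le1$. We identify each order $\sigma$ with its vector, whose entries are $p$ or $1-p$. Each $P_\sigma$ is a probability distribution because $\bE[N]<\infty$. Also $\epsilon>0$, since every transcript has positive probability under every order.

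Let $N_e$ be the number of queries to $e$, and let $d(u\|v)$ be the divergence between Bernoulli distributions with means $u$ and $v$. Then
\begin{equation}\label{eq:wald}
\KL(P_\sigma\|P_\theta)=\sum_e\bE[N_e\mid\sigma]\;d(\sigma_e\|\theta_e).
\end{equation}
Indeed, $\log(P_\sigma(t)/P_\theta(t))$ is a sum of one bounded term per query. Given the past, the term for a query to $e$ has mean $d(\sigma_e\|\theta_e)$, and $\bE[N]<\infty$ lets us take expectations term by term. The values we need are
$$d(p\|1-p)=d(1-p\|p)=D(p),\qquad d(p\|\tfrac12)=d(1-p\|\tfrac12)=I(p).$$

\begin{lemma}\label{lem:adj}
$D(p)\,\bE[\Nadj]\ge(n-1)\left((1-\epsilon)\log\frac{n-1}\epsilon-1\right)$.
\end{lemma}
\begin{proof}
For $1\le i<n$, let $\sigma^i$ be $\sigma$ with its $i$-th and $(i+1)$-th smallest elements swapped. Define
$$P(\sigma,i,t)=\frac{P_\sigma(t)}{n!\,(n-1)},\qquad Q(\sigma,i,t)=\frac{P_{\sigma^i}(t)}{n!\,(n-1)}.$$
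The vectors $\sigma$ and $\sigma^i$ differ only on the swapped pair. So \eqref{eq:wald} gives $\KL(P\|Q)=D(p)\,\bE[\Nadj]/(n-1)$.

Let $A$ be the event that the output of $t$ is $\sigma$, so that $P(A)=1-\epsilon$. Substituting $\tau=\sigma^i$,
$$Q(A)=\frac1{n!\,(n-1)}\sum_\tau\sum_{i}P_\tau[\text{output is }\tau^i]\le\frac\epsilon{n-1},$$
because $\tau^1,\dots,\tau^{n-1}$ are distinct incorrect outputs for $\tau$. Now apply Lemma~\ref{lem:change}.
\end{proof}

\begin{lemma}\label{lem:far}
$I(p)\,\bE[\Nfar]\ge(1-\epsilon)\log n!-O(n\log\ell)-O(\bE[N]/\ell)$.
\end{lemma}
\begin{proof}
Let $\eta=1/\ell$. Draw a random vector $\theta$ whose entries are independently $p$, $1-p$ or $\frac12$, with probabilities $\eta$, $\eta$ and $1-2\eta$. Let $R(t)$ be the average of $P_\theta(t)$ over $\theta$, and define
$$P(\sigma,t)=\frac{P_\sigma(t)}{n!},\qquad Q(\sigma,t)=\frac{R(t)}{n!}.$$
Since $R$ does not depend on $\sigma$, the event that the output of $t$ is $\sigma$ has $Q$-measure at most $1/n!$. By Lemma~\ref{lem:change},
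$$\KL(P\|Q)\ge(1-\epsilon)\log n!-1.$$

Let $\bar\sigma$ be the vector that agrees with $\sigma$ on adjacent pairs and equals $\frac12$ on all others. A transcript $t$ of length $N$ involves at most $n-1$ adjacent pairs and at most $N$ other pairs. So the random vector $\theta$ agrees with $\bar\sigma$ on all pairs queried in $t$ with probability at least $\eta^{n-1}(1-2\eta)^N$, and
$$R(t)\ge\eta^{n-1}(1-2\eta)^NP_{\bar\sigma}(t).$$
Together with \eqref{eq:wald} for $P_\sigma$ and $P_{\bar\sigma}$, this gives
$$\KL(P\|Q)=\bE\log\frac{P_\sigma(t)}{R(t)}\le I(p)\,\bE[\Nfar]+(n-1)\log\frac1\eta+\bE[N]\log\frac1{1-2\eta}.$$
Comparing the two bounds on $\KL(P\|Q)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Divide the bounds of Lemmas~\ref{lem:adj} and~\ref{lem:far} by $D(p)$ and $I(p)$ respectively, and add them. Since $\log\frac{n-1}\epsilon\ge\ell-1$ and $\log n!\ge n\ell-O(n)$, every deterministic algorithm satisfies
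$$\bigl(1+O(1/\ell)\bigr)\,\bE[N]\ge(1-\epsilon)\left(\frac1{I(p)}+\frac1{D(p)}\right)n\ell-O(n\log\ell).$$
(This is trivial if $\bE[N]=\infty$.) The inequality is affine in $\bE[N]$ and $\epsilon$, and its constants depend only on $p$. Averaging over the internal coins therefore extends it to randomized algorithms. Taking $\epsilon=o(1)$ finishes the proof.
\end{proof}

\section{Discussions}

\paragraph{Dependency on $\delta$.}
Gu and Xu ask how the bounds depend on a prescribed error probability $\delta$. For the expected number of queries, this was answered up to constant factors in \cite{ZWG23}. The proofs above also give the leading constant.

\begin{coro}
Let $0<\delta=\delta(n)=o(1)$. The optimal expected number of queries for $\NS$ with error probability at most $\delta$ is
$$(1\pm o(1))\left(\frac{n\log n}{I(p)}+\frac{n\log(n/\delta)}{D(p)}\right).$$
\end{coro}
\begin{proof}
The bounds of Lemmas~\ref{lem:adj} and~\ref{lem:far} are convex and decreasing in $\epsilon$. By Jensen's inequality, they hold for randomized algorithms with $\delta$ in place of $\epsilon$. Adding them as before gives the lower bound.

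For the upper bound, run Algorithm~\ref{algo:sort} without a budget and with $k=\lceil\log(n\ell^3/\delta)/\lambda\rceil$. It errs with probability $O(\delta/\ell^2)$. Lemma~\ref{lem:costly} and \eqref{eq:price} still hold, so the thresholds have expected sum at most $(1+o(1))nk$. By Wald's identity, the expected length of a test is at most its threshold divided by $1-2p$. The queries outside tests number at most $2rn+nT$, as before.
\end{proof}

\paragraph{Varying $p$.}
Like the theorems of \cite{GX23}, our results assume that $p$ is fixed and known. We have not tracked how the lower-order terms depend on $p$, and we make no claim when $p$ tends to $0$ or $\frac12$ with $n$.

\end{document}
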